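\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,tikz-cd,url}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\title{Finite differences, and integral homology of complements\\ of compact toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Hom}{Hom}

\usepackage{hyperref}

\begin{document}

\maketitle

\begin{abstract}
Let $T_1,\ldots,T_k$ be cosets of closed subgroups of the torus $T=(S^1)^n$. A.~Gorinov and A.~Zakharov used binomial rings to construct a complex that computes $H_*(T-\bigcup T_i,\Z_{(p)})$. We give a short elementary proof of their theorem. We write the complex in terms of integer-valued polynomials and map it to simplicial cochains by taking the integer parts of the vertices. The five lemma and the identity $\binom{t+1}{l+1}-\binom{t}{l+1}=\binom{t}{l}$ then show that this map is a quasi-isomorphism. No localisation is needed, so the theorem holds over every binomial ring, including $\Z$.
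\end{abstract}

\section{Introduction}

For an arrangement of subtori of a complex algebraic torus, the integral cohomology groups of the complement were determined by L.~Moci and R.~Pagaria~\cite{mp}. Arrangements in a compact torus arise in the study of quasi-crystals. In that setting P.~Kalugin~\cite{kalugin} computed Betti numbers, and F.~G\"ahler, J.~Hunton and J.~Kellendonk~\cite{ghk} carried out integral calculations in low dimensions.

To treat an arbitrary arrangement $T_1,\ldots,T_k$ in a compact torus $T$, one needs models for the cochains of the intersections of the $T_i$ that commute strictly with restriction. Over $\R$ the invariant forms will do. Over $\Z$ there is a real difficulty, since diagrams of tori need not be formal, see G.~Solomadin and A.~Touz\'e~\cite{st}. A.~Gorinov and A.~Zakharov~\cite{gz} found suitable models in the form of cosimplicial binomial algebras. Their main theorem \cite[Theorem~1]{gz} says that the resulting Mayer-Vietoris complex computes $H_*(T-\bigcup T_i,\Z_{(p)})$ for each prime $p$.

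The purpose of this note is to prove that theorem more simply. The proof in~\cite{gz} uses polyhedral neighbourhoods of the subtori whose vertices have coordinates in $\Z_{(p)}$. It also uses Dold's homotopy invariance of non-additive functors, a filtration with divided powers as quotients, and Illusie's d\'ecalage isomorphism. We need none of these. The comparison map is given by one formula, (\ref{eq:phi}) below, and it is shown to be a quasi-isomorphism by dividing by one lattice vector at a time. The argument works over any binomial ring (Theorem~\ref{main}). It also gives a model of finite rank (Theorem~\ref{finite}), and the smaller model of~\cite{gz} for connected intersections (Theorem~\ref{connected}). We do not revisit the results of~\cite{gz} on the collapse of the Mayer-Vietoris spectral sequence.

The complex, and its assembly by the Mayer-Vietoris principle, are due to~\cite{gz}. That integer-valued polynomial cochains compute the cohomology of a single torus is a result of T.~Ekedahl~\cite[Section~2]{ekedahl}; for later developments see \cite{toen,horel,ksz,zakharov}. We reprove the case we need rather than quote it. Our tools are classical. The induction is the usual Wang sequence argument, and taking integer parts is an instance of the standard way of mapping to the bar resolution by means of a fundamental domain. Lifting an arrangement to the universal cover and working with stabilisers is also familiar from~\cite{ghk}. What we add is the observation that these tools apply directly to the complex of~\cite{gz}, and to all the subtori at once.

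\smallskip

{\bf Organisation of the note.} Section~\ref{results} contains the definitions and statements. The whole proof of Theorem~\ref{main} is in Section~\ref{proofs}. The two complements are proved in Section~\ref{more_proofs}.

\section{Main results and some comments}\label{results}

\subsection{Notation and main results}

{\bf Subtori and their sheets.} Put $\Gamma=\Z^n$ and $T=\R^n/\Gamma$, with projection $pr:\R^n\to T$. An \emph{affine subtorus} is a coset of a closed, possibly disconnected, subgroup of $T$. Fix affine subtori $T_1,\ldots,T_k$ and let $Z$ be their union. For $I\subset\{1,\ldots,k\}$ write $T_I=\bigcap_{i\in I}T_i$, with $T_\varnothing=T$. Each $T_I$ is empty or an affine subtorus.

A \emph{sheet} of an affine subtorus $X$ is a connected component $V$ of $pr^{-1}(X)$. It is an affine subspace of $\R^n$. Its stabiliser $L\subset\Gamma$ is a direct summand of $\Gamma$ and spans the direction of $V$. If $X$ is connected, then $\Gamma$ permutes its sheets transitively. If $Y\subset X$, then each sheet $W$ of $Y$ lies in a unique sheet $V$ of $X$. So a family $(F_V)$ indexed by the sheets of $X$ can be \emph{restricted} to $Y$ by setting $F_W=F_V$.

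\smallskip

{\bf Binomial rings.} A commutative ring is \emph{binomial} if it has no additive torsion and is closed under the operations $x\mapsto\binom{x}{l}$. We fix such a ring $R$, for instance $\Z$ or $\Z_{(p)}$. A binomial $R$-algebra is a binomial ring with a ring map from $R$, and $\Bin_R(M)$ denotes the free binomial $R$-algebra on an $R$-module $M$.

For a lattice $\Lambda$, let $\Pol(\Lambda)$ be the $R$-module of functions $\Lambda\to R$ spanned by the rational polynomials that take integer values on $\Lambda$. Let $t_1,\ldots,t_d$ be the coordinates in any basis of $\Lambda$. We use two standard facts, see \cite[Section~2]{ekedahl} and~\cite{elliott}:
\begin{itemize}
\item[(P1)] The products $\binom{t_1}{l_1}\cdots\binom{t_d}{l_d}$ with $l_i\geq0$ form an $R$-basis of $\Pol(\Lambda)$.
\item[(P2)] $\Pol(\Lambda)$ is the free binomial $R$-algebra on $t_1,\ldots,t_d$.
\end{itemize}
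(The case of general $R$ follows from that of $\Z$ by tensoring with $R$. The products stay independent as $R$-valued functions, because the coefficients of a linear combination are its iterated differences at $0$.)

\smallskip

{\bf Cosimplicial modules.} We regard a cosimplicial module as a complex, whose differential is the alternating sum of the cofaces. The elements killed by all codegeneracies form the \emph{normalised} subcomplex. Its inclusion is a natural quasi-isomorphism, so either complex may be used in Theorem~\ref{main}. By the Dold-Kan theorem, normalisation is an equivalence between cosimplicial modules and non-negatively graded cochain complexes \cite[Sections~8.3 and~8.4]{weibel}.

\smallskip

{\bf The model of Gorinov and Zakharov.} Let $X$ be a connected affine subtorus. We define a complex $A^*(X,R)$ in degrees $0$ and $1$. An element of $A^0(X,R)$ is a family of affine functions $f_V:\Gamma\to R$, one for each sheet $V$ of $X$, such that
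$$f_{V+\gamma}(g+\gamma)=f_V(g)\qquad\mbox{for all } g,\gamma\in\Gamma.$$
We set $A^1(X,R)=\Hom(\Gamma,R)$. The differential takes a family to the common linear part of the $f_V$. For $Y\subset X$ the restriction map is restriction of families in degree $0$ and the identity in degree $1$.

For $R\subset\R$ this is the complex $A^*$ of~\cite{gz}, where it is described by forms on a tubular neighbourhood of $X$. Indeed, a family $(f_V)$ is the same thing as a function on the neighbourhood that is constant on $X$ and whose lift near each sheet $V$ is an affine function $f_V$ with coefficients in $R$. Likewise, $\Hom(\Gamma,R)$ is the $R$-span of $dx_1,\ldots,dx_n$.

Let $K$ be the cosimplicial module that corresponds to $A^*(X,R)$. The constant functions give a map $R\to K$, and one sets
$$B^m(X,R)=\Bin_R(K^m)\otimes_{\Bin_R(R)}R,$$
where $\Bin_R(R)\to R$ sends the generator to $1$. In other words, $B^m(X,R)$ is the universal binomial $R$-algebra with an $R$-linear map from $K^m$ that takes the constant $1$ to the unit. (For $R=\Z_{(p)}$ one may replace $\Bin_R$ by $\Bin_\Z$ in this pushout, since additive maps of $R$-modules are then $R$-linear.) For arbitrary $X$, the cosimplicial module $B(X,R)$ is the direct sum of these over the components of $X$. In particular it is $0$ if $X$ is empty.

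\smallskip

{\bf Polynomial cochains.} Let $P^m(X)$ be the module of families $F_V\in\Pol(\Gamma^{m+1})$, indexed by the sheets of $X$, such that
\begin{equation}\label{eq:equiv}
F_{V+\gamma}(g_0+\gamma,\ldots,g_m+\gamma)=F_V(g_0,\ldots,g_m)\qquad\mbox{for all }\gamma\in\Gamma.
\end{equation}
These form a cosimplicial algebra $P(X)$, in which cofaces omit an argument and codegeneracies repeat one. Thus
$$(dF)_V(g_0,\ldots,g_{m+1})=\sum_{i=0}^{m+1}(-1)^iF_V(g_0,\ldots,\widehat{g_i},\ldots,g_{m+1}),$$
and $F$ is normalised if and only if each $F_V$ vanishes whenever two consecutive arguments agree. We write $P_{\leq N}(X)$ for the families of polynomials of total degree $\leq N$. Lemma~\ref{identify} will show that $P(X)$ is just $B(X,R)$.

\smallskip

{\bf Mayer-Vietoris construction.} Suppose we are given complexes $C_I$, for $I\subset\{1,\ldots,k\}$, with compatible restriction maps $C_I\to C_J$ for $I\subset J$. Then $\MV(\{C_I\})$ is the total complex of
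$$C_\varnothing\longrightarrow\bigoplus_{|I|=1}C_I\longrightarrow\bigoplus_{|I|=2}C_I\longrightarrow\cdots,$$
where $C_\varnothing$ is in column $0$ and the arrows are the \v Cech alternating sums of restrictions. The filtration by columns is finite, so compatible quasi-isomorphisms $C_I\to C'_I$ induce a quasi-isomorphism of the total complexes.

\smallskip

{\bf Results.} The case $R=\Z_{(p)}$ of the following statement is \cite[Theorem~1]{gz}.

\begin{theorem}\label{main}
For any affine subtori $T_1,\ldots,T_k\subset T$, any binomial ring $R$ and all $q$,
$$H^q\bigl(\MV(\{B(T_I,R)\})\bigr)\cong H^q(T,Z;R)\cong H_{n-q}(T-Z;R).$$
\end{theorem}

The next two statements correspond to Corollary~2 and Theorem~2 of~\cite{gz} respectively.

\begin{theorem}\label{finite}
The complex $\MV(\{P_{\leq n}(T_I)\})$ also computes $H^*(T,Z;R)$. The normalised subcomplex of each $P_{\leq n}(T_I)$ is a free $R$-module of finite total rank.
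\end{theorem}

\begin{theorem}\label{connected}
If every $T_I$ is non-empty and connected, then $\MV(\{\Bin_R(H^1(T_I,R)[-1])\})$ computes $H^*(T,Z;R)$.
\end{theorem}

Here $\Bin_R$ is applied degreewise to the cosimplicial module that corresponds to $H^1(T_I,R)$ placed in degree~$1$.

\subsection{Comments}

{\bf Why no prime is needed.} The comparison map of~\cite{gz} evaluates affine functions at the vertices of a triangulation. For the values to lie in $R$, the vertices are taken in $R^n$. A translated subtorus may contain no such points, so it has to be thickened, and $R$ has to be dense in $\R$. We evaluate at the integer parts of the vertices instead. These need not lie on the subtorus, or even near it. This does no harm, because $F_V$ is defined on all of $\Gamma^{m+1}$.

\smallskip

{\bf Integral homology.} For a general arrangement, the integral groups are obtained in~\cite{gz} by bounding the set of torsion primes and treating these primes one at a time. Theorem~\ref{finite} with $R=\Z$ gives them directly, from a single finite complex of free Abelian groups.

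\section{Proof of Theorem~\ref{main}}\label{proofs}

{\bf The model consists of polynomials.} We begin by unwinding the definition of $B$. The group $\Gamma$ acts on $\Gamma^{m+1}$ by diagonal translations, and a superscript group denotes invariants.

\begin{lemma}\label{identify}
There are isomorphisms of cosimplicial modules $B(X,R)\cong P(X)$ that commute with restriction.
\end{lemma}

\begin{proof}
Both sides are direct sums over the components, so let $X$ be connected. Choose a sheet $V$, with stabiliser $L$. By~(\ref{eq:equiv}), the map $F\mapsto F_V$ identifies
\begin{equation}\label{eq:onesheet}
P^m(X)=\Pol(\Gamma^{m+1})^L=\Pol(\Gamma^{m+1}/L).
\end{equation}
The quotient is a lattice, since the diagonal copy of $L$ is a direct summand of $\Gamma^{m+1}$.

Let $K=P_{\leq1}(X)$ be the families of affine functions. We compute its normalised complex. In degree $0$ it is $A^0(X,R)$ by definition. In degree $1$, an affine function that vanishes for $g_0=g_1$ has the form $a(g_1-g_0)$ with $a\in\Hom(\Gamma,R)$. Condition~(\ref{eq:equiv}) says exactly that $a$ is the same for all sheets, so we get $A^1(X,R)$. In degree $m\geq2$ we get $0$: an affine function of $g_0,g_1-g_0,\ldots,g_m-g_{m-1}$ that vanishes both for $g_1-g_0=0$ and for $g_2-g_1=0$ is zero. The differential sends $f$ to $f(g_1)-f(g_0)$, that is, to its linear part. So $K$ is the cosimplicial module corresponding to $A^*(X,R)$, compatibly with constants and with restriction.

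By the universal property of $B$, the inclusion $K\subset P(X)$ extends to a map $B(X,R)\to P(X)$ that commutes with the cosimplicial operators and with restriction. If $t_1,\ldots,t_d$ are coordinates on $\Gamma^{m+1}/L$, then $1,t_1,\ldots,t_d$ is a basis of $K^m$. Hence $B^m(X,R)$ is the free binomial $R$-algebra on $t_1,\ldots,t_d$, and the map is an isomorphism by~(P2) and~(\ref{eq:onesheet}).
\end{proof}

{\bf The comparison map.} Take a $\Gamma$-invariant triangulation of $\R^n$ in which every sheet of every $T_i$ is a subcomplex, with the vertices of the simplices ordered invariantly and compatibly with faces. To obtain one, describe a sheet of each component of each $T_i$ by finitely many equations $\ell(x)=c$, where $\ell$ is an integral linear form and $c\in\R$. Cut $\R^n$ along all the hyperplanes $\ell(x)\in c+\Z$ and $x_j\in\Z$. Then subdivide barycentrically, and order the barycentres by the dimensions of their cells.

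The quotient is a finite $\Delta$-complex structure on $T$ in which every $T_I$ is a subcomplex. Let $X$ be one of the $T_I$, or a component of one. Its simplicial cochains $C^*(X)$ with coefficients in $R$ are the $\Gamma$-invariant cochains on $pr^{-1}(X)$. Write $\lfloor v\rfloor\in\Gamma$ for the coordinatewise integer part of $v\in\R^n$. We define $\phi:P(X)\to C^*(X)$ by
\begin{equation}\label{eq:phi}
(\phi F)(v_0,\ldots,v_m)=F_V(\lfloor v_0\rfloor,\ldots,\lfloor v_m\rfloor),
\end{equation}
where $V$ is the sheet that contains the simplex $(v_0,\ldots,v_m)$.

The cochain $\phi F$ is invariant by~(\ref{eq:equiv}), because $\lfloor v+\gamma\rfloor=\lfloor v\rfloor+\gamma$. Both differentials are alternating sums of omissions, so $\phi$ is a cochain map. It commutes with restriction, since a simplex in a sheet $W\subset V$ receives the same value from $F_W=F_V$.

\begin{prop}\label{key}
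The map $\phi:P(X)\to C^*(X)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We may assume that $X$ is connected. Choose a sheet $V$ with stabiliser $L$, so that $X=V/L$. Let $Q$ be the complex with $Q^m=\Pol(\Gamma^{m+1})$, and let $D$ be the complex of all simplicial cochains on $V$. Formula~(\ref{eq:phi}) defines an $L$-equivariant map $Q\to D$, and by~(\ref{eq:onesheet}) the map in the proposition is the induced map $Q^L\to D^L$.

Choose a basis $e_1,\ldots,e_r$ of $L$. Let $Q_j\subset Q$ and $D_j\subset D$ be the subcomplexes fixed by $e_1,\ldots,e_j$. We show by induction on $j$ that $\phi:Q_j\to D_j$ is a quasi-isomorphism. The case $j=r$ is the proposition.

For $j=0$, the cohomology of both complexes consists of the constants in degree $0$. For $D$ this holds because $V$ is contractible. For $Q$, the $0$-cocycles are the constants, and in positive degrees the operator
$$(hF)(g_0,\ldots,g_{m-1})=F(0,g_0,\ldots,g_{m-1})$$
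satisfies $dh+hd=\mathrm{id}$. Since $\phi$ preserves constants, the claim follows.

For $j\geq1$, let $\Delta$ be translation by $e_j$ minus the identity. We have a commutative diagram of complexes
\begin{equation}\label{eq:ladder}
\begin{tikzcd}
0\arrow[r] & Q_j\arrow[r]\arrow[d,"\phi"] & Q_{j-1}\arrow[r,"\Delta"]\arrow[d,"\phi"] & Q_{j-1}\arrow[r]\arrow[d,"\phi"] & 0\\
0\arrow[r] & D_j\arrow[r] & D_{j-1}\arrow[r,"\Delta"] & D_{j-1}\arrow[r] & 0.
\end{tikzcd}
\end{equation}
To see that the rows are exact, we only have to check that $\Delta$ is onto.
\begin{itemize}
\item Extend the diagonal copies of $e_1,\ldots,e_r$ to a basis of $\Gamma^{m+1}$, with coordinates $t_1,\ldots,t_d$. Then $Q^m_{j-1}$ is spanned by the products~(P1) in the variables $t_j,\ldots,t_d$, and $e_j$ adds $1$ to $t_j$. Each such product lies in the image of $\Delta$, because $\Delta\binom{t_j}{l+1}=\binom{t_j}{l}$.
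\item The group $L$ acts freely on the $m$-simplices of $V$. So $D^m_{j-1}$ consists of all functions on a set with a free action of $\Z e_j$, namely the set of $m$-simplices modulo $e_1,\ldots,e_{j-1}$. On each orbit $\Delta$ is onto, since every sequence $\Z\to R$ is the sequence of differences of another one.
\end{itemize}
The five lemma, applied to the long exact cohomology sequences of~(\ref{eq:ladder}), completes the induction.
\end{proof}

{\bf Proof of Theorem~\ref{main}.} Lemma~\ref{identify} and Proposition~\ref{key} give a quasi-isomorphism
$$\MV(\{B(T_I,R)\})\longrightarrow\MV(\{C^*(T_I)\}).$$
The $q$-th row of the double complex on the right is a direct sum over the $q$-simplices $\sigma$ of $T$. The summand of $\sigma$ has one copy of $R$ for each subset of $J=\{i:\sigma\subset T_i\}$. If $J\neq\varnothing$, it is the augmented cochain complex of the simplex with vertex set $J$, so it is exact. If $J=\varnothing$, that is, if $\sigma\not\subset Z$, it is a single $R$ in column~$0$. Hence the inclusion of the relative cochains $C^*(T,Z)$ into column $0$ is a quasi-isomorphism to $\MV(\{C^*(T_I)\})$. This proves the first isomorphism of the theorem. The second is Lefschetz duality for the subpolyhedron $Z$ of the closed oriented $n$-manifold $T$, see \cite[Section~6.2]{spanier}. $\square$

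\section{Proofs of Theorems~\ref{finite} and~\ref{connected}}\label{more_proofs}

Both results come from repeating the induction in Proposition~\ref{key}, whose notation we keep.

\smallskip

{\bf Proof of Theorem~\ref{finite}.} Let $Q_{j,\leq N}\subset Q_j$ consist of the polynomials of degree $\leq N$. We claim that $\phi:Q_{j,\leq N}\to D_j$ is a quasi-isomorphism whenever $N\geq j$. For $j=0$ this holds because $h$ does not raise degrees. For the induction step, replace the top row of~(\ref{eq:ladder}) by
$$0\longrightarrow Q_{j,\leq N}\longrightarrow Q_{j-1,\leq N}\overset{\Delta}{\longrightarrow}Q_{j-1,\leq N-1}\longrightarrow0,$$
which is exact by the same binomial identity. Since $r\leq n$, the maps $P_{\leq n}(T_I)\to C^*(T_I)$ are quasi-isomorphisms, and we conclude as for Theorem~\ref{main}.

For the rank, let $X$ be connected. Identify $\Gamma^{m+1}/L$ with $(\Gamma/L)\times\Gamma^m$ by means of $g_0\bmod L$ and the differences $y_i=g_i-g_{i-1}$. A polynomial is normalised if and only if it vanishes on each subspace $y_i=0$. Hence the normalised polynomials have as a basis those products~(P1) that involve a coordinate of each of $y_1,\ldots,y_m$. Only finitely many of these have degree $\leq n$, and none do if $m>n$. $\square$

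\medskip

{\bf Proof of Theorem~\ref{connected}.} After a translation we may assume that $0$ lies in every $T_i$. Let $V_I$ be the sheet of $T_I$ through the origin and $L_I$ its stabiliser. Then $H^1(T_I,R)=\Hom(L_I,R)$, naturally in $I$. The calculation in Lemma~\ref{identify} shows that the cosimplicial module $\Hom(L_I^{m+1}/L_I,R)$, $m\geq 0$, has normalised complex $\Hom(L_I,R)[-1]$. So by~(P2),
$$\Bin_R(H^1(T_I,R)[-1])^m=\Pol(L_I^{m+1})^{L_I}.$$
Restricting $F_{V_I}$ from $\Gamma^{m+1}$ to $L_I^{m+1}$ therefore gives maps $P(T_I)\to\Bin_R(H^1(T_I,R)[-1])$, natural in $I$.

These maps are quasi-isomorphisms by the proof of Proposition~\ref{key}, with $\Pol(L_I^{m+1})$ in place of $D^m$. Indeed, the homotopy $h$ and the surjectivity of $\Delta$ apply to this complex exactly as they do to $Q$. The result now follows from Lemma~\ref{identify} and Theorem~\ref{main}. $\square$

\end{document}
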